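\documentclass[aps,twocolumn,nobibnotes]{revtex4-2}
\usepackage{amsmath,amssymb,physics,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Relaxation of all moments of quantum random walks on $d$-regular graphs with Haar-random coin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum walk that receives a fresh Haar-random coin at every step is known to have a non-ergodic averaged channel. That channel is only the first moment of the random evolution. We find the limit of every moment and bound how fast it is approached, for any connected $d$-regular graph whose edge permutations are closed under inversion. At even times the evolution converges in law, up to a global phase, to the Haar measure on an explicit product of special unitary groups. On the Cayley graph of any finite group, Abelian or not, the spectral gap of every moment lies between $\gamma/3600$ and $\gamma$, where $\gamma$ is the gap of two steps of the classical walk. The constant does not depend on the group, the degree or the order of the moment. On the other graphs, with $N$ vertices, all the gaps agree with that of the averaged channel to within a factor $O(\log^2N)$. We also compute the exact limiting variance of the vertex probabilities on Cayley graphs. A single realization does not become uniform. Its mean total variation distance from the classical limit tends to $d^de^{-d}/d!$ as $N\to\infty$.
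\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A coined {\it quantum random walk} alternates a rotation of an internal coin with a shift along the edge that the coin selects \cite{Aharonov}. When the rotation is redrawn at every step, the averaged position distribution on a lattice is typically diffusive \cite{Ahlbrecht,Joye}. Quillen \cite{Quillen} took the coin to be Haar-random on a finite $d$-regular graph and showed that the averaged channel has several fixed points, so part of the initial state is never forgotten. That work diagonalizes the channel on Cayley graphs of Abelian groups and leaves a theory of fluctuations open. The attractor of such a channel can also be found from the general theory of random unitary operations \cite{Novotny}.

The averaged channel describes one copy of the walk. Fluctuations, and experiments that reuse a coin sequence $k$ times, are described by the $k$-th {\it moment}. An ensemble that reproduces the $k$-th moment of the Haar measure is a {\it $k$-design}, and the time needed to form one is controlled by a {\it spectral gap}. Gaps that are uniform in $k$ have recently been proved for random Pauli rotations and brickwork circuits \cite{BaerHaah}, computed exactly \cite{DongFan}, and used to construct expanders on the unitary group \cite{Anshu}. In a Pauli rotation or brickwork circuit the noise reaches every qubit. In the walk it reaches only the coin, whose dimension can stay fixed as the graph grows. For a related model, a baker map with random phases, the mixing times of the first two moments are known \cite{Sepehri}.

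The set of reachable evolutions has been studied in {\it quantum control}. D'Alessandro, Parlangeli and Albertini found it for odd cycles \cite{DAlessandro}. Koutahi, Kananian and Jacobsen expressed the Lie algebra generated by ancilla rotations and tunable controlled gates through an associative algebra \cite{Koutahi}. Our limiting group has the same structure. These algebraic results do not give rates.

In this manuscript we bound the rates, uniformly in $k$. On a Cayley graph the first moment inherits the classical gap, as in Harrow's quantum expanders \cite{Harrow}. We prove that no higher moment is slower by more than a universal factor. This is an analogue, up to a constant, of Aldous' spectral gap property of the interchange process \cite{CLR}; see \cite{AlonPuder} for other unitary analogues. We know of no earlier bound on the gap of any moment $k\ge2$ of this walk. The results are stated in section \ref{sec:main} and proved in sections \ref{sec:proof} and \ref{sec:general}.

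\subsection{Some notation}

The Hilbert space is $\C^d\otimes\C^N$, with the coin first. We write $\|\cdot\|$ for vector and operator norms and $\|\cdot\|_2$ for the Frobenius norm. The letters $c,C$ denote positive universal constants. A block diagonal operator is written
\begin{align}
\diag(g_1,\ldots,g_d)=\sum_j\ket{j}\bra{j}\otimes g_j .
\end{align}

The $k$-th moment lives in the representation
\begin{align}
R_k(U)=U^{\otimes k}\otimes\bar U^{\otimes k},
\end{align}
on which global phases act trivially. Its derivative, extended complex linearly, is $\dot R_k$. When $k$ is fixed we drop the index and write $Ux$ for $R_k(U)x$.

If $A$ is a Hermitian contraction, then $1-A^\ell\le\ell(1-A)$. So a random unitary $U$ with mean $A^\ell$ obeys
\begin{align}
\E\|Ux-x\|^2\le 2\ell\,\langle x,(1-A)x\rangle . \label{eqn:diff}
\end{align}

\section{Quantum random walk on a $d$-regular graph}

Take a connected simple $d$-regular graph with $N$ vertices and $d\ge2$. Its adjacency matrix is written as a sum of permutation matrices $W_1,\ldots,W_d$. {\it Throughout we assume that the set $\{W_j\}$ is closed under inversion.} On an undirected Cayley graph the $W_j$ are the left multiplications by the generators. By Petersen's 2-factor theorem such a set also exists for every graph of even degree, and for every regular graph with a perfect matching.

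The shift and the evolution over $t$ steps are
\begin{align}
\Lambda&=\diag(W_1,\ldots,W_d),\nonumber\\
U_t&=\Lambda(V_t\otimes I_N)\cdots\Lambda(V_1\otimes I_N),
\end{align}
with independent Haar-random coins $V_s$. The phase of a coin has no effect, so we draw $V_s$ from $SU(d)$.

\subsection{The group in which the walk takes place}

Let $H$ be the group generated by the products $W_i^{-1}W_j$. It consists of the words of even length in the $W_j$, so each $W_j$ normalizes it. Its linear span $\A$ decomposes the vertex space as
\begin{align}
\C^N=\bigoplus_\alpha\C^{n_\alpha}\otimes\C^{m_\alpha},\quad
\A=\bigoplus_\alpha M_{n_\alpha}\otimes I_{m_\alpha}.
\end{align}
Here $\alpha$ labels the irreducible representations $\pi_\alpha$ of $H$ that occur, with dimension $n_\alpha$ and multiplicity $m_\alpha$, and $M_n$ is the algebra of $n\times n$ matrices. We define
\begin{align}
\G=\Big\{\bigoplus_\alpha U_\alpha\otimes I_{m_\alpha}:\ U_\alpha\in SU(dn_\alpha)\Big\}. \label{eqn:G}
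\end{align}

This is the commutator subgroup of the unitary group of $M_d\otimes\A$. It contains the coins. It is normalized by $I_d\otimes W_1$ and by the group $H^d$ of block diagonal operators with entries in $H$, and hence by $\Lambda$. Each block of $\Lambda^2=\diag(W_j^2)$ has determinant 1, because inverse pairs cancel and involutions square to the identity. Thus
\begin{align}
\Lambda^2\in\G,\qquad U_t\in\Lambda^t\G .
\end{align}

Let $\mu$ be the law of $a=W_i^{-1}W_j$ for independent uniform $i,j$. It is invariant under inversion. For a unitary representation $\pi$ of $H$, the mean $\E_\mu\pi(a)$ equals $A^\dagger A$ with $A=\E_j\,\pi(W_1^{-1}W_j)$. Since the support of $\mu$ generates $H$, there is a largest $\delta\in(0,1]$ with
\begin{align}
0\le\E_\mu\,\pi(a)\le1-\delta \label{eqn:delta}
\end{align}
for every nontrivial irreducible $\pi$.

\section{Moments of the walk with a Haar-random coin}

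\subsection{The averaged channel for $k$ copies}

In the representation $R_k$, let $P$ project onto the vectors fixed by the coins, and let $\Pi\le P$ project onto those fixed by $\G$. The projector $\Pi$ commutes with $\Lambda$. A permutation of the coin states conjugates $\Lambda$ into $\Lambda^{-1}$, so $P\Lambda P$ is Hermitian. We define
\begin{align}
\lambda_k=\|P\Lambda P(1-\Pi)\|,\qquad\gamma_k=1-\lambda_k^2,
\end{align}
and call $\gamma_k$ the gap of the $k$-th moment. Independence gives $\E R_k(U_t)=(\Lambda P)^t$, so for $t\ge2$
\begin{align}
\big\|\E R_k(U_t)-\Lambda^t\Pi\big\|=\lambda_k^{t-1}. \label{eqn:rate}
\end{align}
The operator $\Lambda^t\Pi$ is the $k$-th moment of the Haar measure on the coset $\Lambda^t\G$. As $R_k$ is contained in $R_{k+1}$, we have $\gamma_1\ge\gamma_2\ge\cdots$.

For $k=1$ the range of $P$ consists of the operators $I_d\otimes X$. On these $P\Lambda P$ acts as the averaged vertex channel of Ref.~\cite{Quillen},
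\begin{align}
\Phi(X)=\frac1d\sum_jW_jXW_j^\dagger .
\end{align}
The fixed points of $\Phi^2$ are the matrices that commute with $H$, and they make up the range of $\Pi$. So $\lambda_1$ is the largest modulus below 1 of an eigenvalue of $\Phi$.

On a Cayley graph $\Phi$ preserves the label $v^{-1}v'$ of $\ket{v}\bra{v'}$. It is therefore a direct sum of $N$ copies of the classical transition matrix $\bar W=d^{-1}\sum_jW_j$. Also $\bar W^2=\E_\mu a$, and the regular representation contains every irreducible representation of $H$. Hence
\begin{align}
\gamma_1=\delta=1-\lambda_{\rm cl}^2\quad\text{on a Cayley graph}, \label{eqn:cl}
\end{align}
where $\lambda_{\rm cl}$ is the largest modulus below 1 of an eigenvalue of $\bar W$.

\subsection{The first moment controls all the others}
\label{sec:main}

Our main result is that for every graph as above and every $k\ge1$,
\begin{align}
\gamma_k\ge\frac{\delta}{3600}. \label{eqn:main0}
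\end{align}
In particular, {\it on every connected undirected Cayley graph of a finite group, and for every $k$,}
\begin{align}
\boxed{\ \frac{1-\lambda_{\rm cl}^2}{3600}\le\gamma_k\le1-\lambda_{\rm cl}^2\ } \label{eqn:main1}
\end{align}
If $H$ is Abelian and $d\ge5$, the constant improves to give
\begin{align}
\gamma_k\ge\frac{d-2}{2(d+1)}\,\delta . \label{eqn:abel}
\end{align}

On other graphs $H$ can be as large as the symmetric group and $\delta$ can be hard to estimate. Our second result needs only the averaged channel. {\it For every graph as above and every $k$,}
\begin{align}
\boxed{\ \frac{c\,\gamma_1}{\log^2N}\le\gamma_k\le\gamma_1\ } \label{eqn:main2}
\end{align}

\subsection{The information that is retained}

By equations \ref{eqn:rate} and \ref{eqn:main0} all moments converge. Up to a global phase, $U_t$ therefore tends in law to the Haar measure on $\G$ along even times and on $\Lambda\G$ along odd times.

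The diamond norm of a map on $k$ copies is at most $(dN)^k$ times the norm in equation \ref{eqn:rate}. So the walk is a $k$-design on $\Lambda^t\G$, with diamond norm error at most $\epsilon$, once
\begin{align}
t\ge1+\frac{2}{\gamma_k}\Big(k\log(dN)+\log\frac1\epsilon\Big). \label{eqn:design}
\end{align}

Two states of $k$ copies, driven by the same unknown coins, remain distinguishable forever exactly when their averages over $\G$ differ. For one copy the limit along even times is
\begin{align}
\rho\mapsto\bigoplus_\alpha\frac{I_{dn_\alpha}}{dn_\alpha}\otimes\tr_{\C^{dn_\alpha}}(\rho_{\alpha\alpha}),
\end{align}
where $\rho_{\alpha\alpha}$ is the diagonal block of $\rho$ with label $\alpha$.

\section{Comparison with the classical gap}
\label{sec:proof}

Here we prove equations \ref{eqn:main0} and \ref{eqn:abel}. We fix $k$ and take $d\ge3$ until section \ref{sec:two}. The plan is to split a coin-invariant vector under the finite group $H^d$. Some of its components are damped by the shift at the classical rate, and we show that these carry a fixed fraction of its norm.

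\subsection{Rotations of pairs of coin states have a gap}

Let $\mathcal H_0$ be the space of vectors that are fixed by all diagonal coins and annihilated by $\Pi$. Let $S_{ij}\cong SU(2)$ be the group of coins acting on the states $i,j$. For $g\in H^d$, the group $gS_{ij}g^{-1}\subset\G$ depends only on the label $h=g_ig_j^{-1}$, and we call it $S_{ij}(h)$. Let $Q_{ij}(h)$ project onto the orthogonal complement of its fixed vectors. These projectors and the group $H^d$ preserve $\mathcal H_0$. We set
\begin{align}
L(g)&=\sum_{i<j}Q_{ij}(g_ig_j^{-1})=gL(1)g^{-1},\nonumber\\
\Delta_{ij}&=\E_{h\in H}\,Q_{ij}(h),\qquad\Delta=\sum_{i<j}\Delta_{ij},
\end{align}
with $h$ uniform. We show that, whatever the group $H$,
\begin{align}
\Delta\ge\frac{d-2}{3}\quad\text{on }\mathcal H_0 . \label{eqn:Delta}
\end{align}
The method of squaring a sum of projectors is due to Knabe \cite{Knabe}, and the reduction to triangles follows \.Zuk \cite{Zuk} and Caputo \cite{Caputo}. Triples of root subgroups play a similar role in proofs of property (T) \cite{EJ}.

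First put $Q_{ij}=Q_{ij}(1)$ and consider $L_3=Q_{12}+Q_{13}+Q_{23}$ on the zero weight space of an irreducible representation of $SU(3)$. A zero weight vector fixed by $S_{12}$ is fixed by $S(U(2)\times U(1))$. Such vectors exist only in the representations of highest weight $(p,p)$, the spherical harmonics on $\C P^2$, where they form a line. In all other representations $L_3=3$ on the zero weight space.

The zonal function of the representation $(p,p)$ is the normalized Jacobi polynomial $P_p^{(1,0)}(2s-1)/P_p^{(1,0)}(1)$, where $s$ is the squared overlap of two points of $\C P^2$ \cite{Helgason}. The three coin states are orthogonal. So the three lines are spanned by unit vectors with mutual inner products
\begin{align}
c_p=\frac{P_p^{(1,0)}(-1)}{P_p^{(1,0)}(1)}=\frac{(-1)^p}{p+1}.
\end{align}
Their Gram matrix has eigenvalues $1+2c_p$ and $1-c_p$, which are at most $5/3$ for $p\ge1$. Thus $L_3\ge4/3$, except in the trivial representation, where $L_3=0$.

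It follows that $L_3^2-L_3\ge L_3/3$ on $\mathcal H_0$. The left side is the sum of the products $Q_eQ_f$ over ordered pairs of distinct sides of the triangle $\{1,2,3\}$. We sum this over all triangles in $\{1,\ldots,d\}$. Two adjacent pairs lie in one triangle, and each pair lies in $d-2$ triangles. Projectors of disjoint pairs commute, so their products are nonnegative. After conjugation by $g$ we obtain
\begin{align}
L(g)^2\ge L(g)+\tfrac{d-2}{3}L(g). \label{eqn:Lsq}
\end{align}

For uniform $g\in H^d$ the labels of two distinct pairs are independent and uniform, so
\begin{align}
\E L(g)^2=\Delta+\sum_{e\ne f}\Delta_e\Delta_f\le\Delta+\Delta^2 . \label{eqn:ELsq}
\end{align}
With the average of equation \ref{eqn:Lsq}, this gives $\Delta^2\ge\frac{d-2}{3}\Delta$.

It remains to exclude a kernel. A vector with $\Delta x=0$ is fixed by every $S_{ij}(h)$. It is then annihilated by $\dot R(\ket{i}\bra{j}\otimes h)$ for all $i\ne j$ and $h\in H$, and by linearity for all $h\in\A$. These matrices and their commutators span $\bigoplus_\alpha\mathfrak{sl}(dn_\alpha)$. Hence $x$ is fixed by the connected group $\G$, and if $x\in\mathcal H_0$ it vanishes. This proves equation \ref{eqn:Delta}.

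\subsection{Coin-invariant vectors have a damped part}

Let $\D$ be the kernel of the homomorphism $H^d\to H/[H,H]$ that multiplies the entries. Let $\Pi_\D$ project onto its fixed vectors. These are the sums of isotypic components of $H^d$ of type $(\chi,\ldots,\chi)$, with $\chi$ one-dimensional. We show that every unit vector with $Px=x$ and $\Pi x=0$ obeys
\begin{align}
\|(1-\Pi_\D)x\|^2\ge\kappa_d=
\begin{cases}1/9,&d=3,4,\\[2pt] \frac{d-2}{d+1},&d\ge5.\end{cases} \label{eqn:angle}
\end{align}

Let $w\in\mathcal H_0$ be a unit vector fixed by $\D$, and write $L=L(1)$. Any $d-1$ entries of a uniform element of $\D$ are independent and uniform. So the average of $L(g)$ over $\D$ is again $\Delta$. Since $Q_{ij}\le1-P$,
\begin{align}
\tbinom d2\|(1-P)w\|^2\ge\langle w,Lw\rangle=\langle w,\Delta w\rangle\ge\tfrac{d-2}3 .
\end{align}
For $d=3,4$ this gives $\|(1-P)w\|^2\ge1/9$.

For $d\ge5$ any four entries are independent, so equation \ref{eqn:ELsq} also holds for the average over $\D$. The operator $\Delta$ commutes with $H^d$, so $y=(1+\Delta)^{-1}w$ is fixed by $\D$. Put $\beta=\langle w,\Delta(1+\Delta)^{-1}w\rangle$, which is at least $\kappa_d$ by equation \ref{eqn:Delta}. Then
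\begin{align}
\langle w,Ly\rangle=\beta,\qquad\|Ly\|^2\le\langle y,(\Delta+\Delta^2)y\rangle=\beta .
\end{align}
Since $PL=0$, the Cauchy--Schwarz inequality gives $\beta\le\|(1-P)w\|\sqrt\beta$.

Thus $\|Pw\|^2\le1-\kappa_d$ for every $d\ge3$. We apply this to the vector $\Pi_\D x\in\mathcal H_0$ and find
\begin{align}
\|\Pi_\D x\|^2=\langle P\Pi_\D x,x\rangle\le\sqrt{1-\kappa_d}\,\|\Pi_\D x\|,
\end{align}
which is equation \ref{eqn:angle}.

\subsection{Exchanging two edge labels}

Write $a^{(i)}$ for the element of $H^d$ with $a$ in position $i$ and the identity elsewhere. Define
\begin{align}
\mathcal E_{ij}(x)=\E_{a\sim\mu}\|a^{(i)}x-a^{(j)}x\|^2 .
\end{align}
Let $x$ be a unit vector in an isotypic component of $H^d$ whose type $(\pi_1,\ldots,\pi_d)$ is not of the form $(\chi,\ldots,\chi)$ with $\chi$ one-dimensional. We show that
\begin{align}
\max_{i\ne j}\mathcal E_{ij}(x)\ge\frac{\delta}{100}. \label{eqn:exch}
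\end{align}

If all the $\pi_i$ are one-dimensional, then two of them differ. Equation \ref{eqn:delta} for the character $\pi_i\bar\pi_j$ gives the stronger bound
\begin{align}
\mathcal E_{ij}(x)\ge2\delta . \label{eqn:exch1}
\end{align}

Otherwise we may assume that $\pi=\pi_1$ has dimension $n\ge2$. The idea is that if the action on position 1 could be imitated on both positions 2 and 3, it would be nearly commutative. Suppose that $\mathcal E_{12}(x)$ and $\mathcal E_{13}(x)$ are at most $\eta^2\delta$, with $\eta=1/10$. Let $\Phi_\pi(Z)=\E_\mu\,\pi(a)Z\pi(a)^\dagger$. By Schur's lemma and equation \ref{eqn:delta}, its spectrum on traceless matrices lies in $[0,1-\delta]$.

View $x$ as a matrix $X$ with $n$ rows. Then $a^{(1)}$ acts by left multiplication with $\pi(a)$, and $a^{(2)}$ acts by right multiplication with a unitary. Put $r=(XX^\dagger)^{1/2}$. The Araki--Yamagami inequality \cite{AY} states that
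\begin{align}
\|(AA^\dagger)^{1/2}-(BB^\dagger)^{1/2}\|_2\le\sqrt2\,\|A-B\|_2 .
\end{align}
For the traceless part $r_0$ of $r$ it gives
\begin{align}
2\delta\|r_0\|_2^2\le\E_\mu\|\pi(a)r\pi(a)^\dagger-r\|_2^2\le2\mathcal E_{12}(x).
\end{align}
Since $\|r\|_2=1$, we can write
\begin{align}
r=\frac{\theta I_n}{\sqrt n}+r_0,\quad\|r_0\|_2\le\eta,\quad\theta\ge\sqrt{1-\eta^2}. \label{eqn:r}
\end{align}

Take $\ell=\lceil1/\delta\rceil\le2/\delta$. Let $b$ be a product of $\ell$ independent copies of $a^{(1)}(a^{-1})^{(2)}$. Let $b'$ be an independent product of the same kind on positions 1 and 3. By equation \ref{eqn:diff}, both $\E\|bx-x\|^2$ and $\E\|b'x-x\|^2$ are at most $2\eta^2$. Let $h,h'$ be the images under $\pi$ of the first entries of $b,b'$. The other entries act unitarily on separate factors, so
\begin{align}
\|[h,h']\,r\|_2&=\|(bb'-b'b)x\|\nonumber\\
&\le2\|bx-x\|+2\|b'x-x\|,
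\end{align}
where $[h,h']=hh'-h'h$. With equation \ref{eqn:r} and $\|[h,h']\|\le2$, this gives
\begin{align}
\sqrt{1-\eta^2}\,\Big(\tfrac1n\E\|[h,h']\|_2^2\Big)^{1/2}\le(4\sqrt2+2)\,\eta . \label{eqn:up}
\end{align}

On traceless matrices $\Phi_\pi^\ell\le e^{-1}$. Also $\E|\tr h'|^2$ is the trace of the superoperator $\Phi_\pi^\ell$, which is at most $1+(n^2-1)/e$. Therefore
\begin{align}
\tfrac1n\E\|[h,h']\|_2^2&=\tfrac2n\E\langle h',(1-\Phi_\pi^\ell)h'\rangle\nonumber\\
&\ge2(1-e^{-1})\big(1-n^{-2}\,\E|\tr h'|^2\big)\nonumber\\
&\ge\tfrac32(1-e^{-1})^2>0.774^2 .
\end{align}
The left side of equation \ref{eqn:up} then exceeds $0.770$, while the right side is below $0.766$. This contradiction proves equation \ref{eqn:exch}.

\subsection{The gap for degree at least three}

For a permutation $\sigma$ of the coin states let $\Lambda_\sigma=\diag(W_{\sigma(1)},\ldots,W_{\sigma(d)})$. Let $B$ be the average of $R(\Lambda_\sigma)$ over $\sigma$. Take a unit vector with $Px=x$ and $\Pi x=0$. Permutations are coins up to a phase, so $P\Lambda x=P\Lambda_\sigma x$ and
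\begin{align}
\|P\Lambda x\|\le\|Bx\| . \label{eqn:B}
\end{align}

Let $\sigma'$ be $\sigma$ with the values at positions $i,j$ exchanged. Then $\Lambda_\sigma^{-1}\Lambda_{\sigma'}=a^{(i)}(a^{-1})^{(j)}$ with $a=W_{\sigma(i)}^{-1}W_{\sigma(j)}$. Convexity and the parallelogram law give, for every vector $y$,
\begin{align}
\|By\|^2&\le\E_\sigma\big\|\tfrac12(\Lambda_\sigma y+\Lambda_{\sigma'}y)\big\|^2\nonumber\\
&\le\|y\|^2-\tfrac14\mathcal E_{ij}(y). \label{eqn:par}
\end{align}
In the last step, the terms of $\mu$ with equal indices contribute zero to $\mathcal E_{ij}$.

Each $(I_d\otimes W_1^{-1})\Lambda_\sigma$ lies in $H^d$. So $B$ maps distinct isotypic components of $x$ to orthogonal vectors, and we may choose $i,j$ separately for each component. Equations \ref{eqn:angle}, \ref{eqn:exch}, \ref{eqn:B} and \ref{eqn:par} give
\begin{align}
1-\|P\Lambda x\|^2\ge\frac{\delta}{400}\|(1-\Pi_\D)x\|^2\ge\frac{\kappa_d\,\delta}{400}.
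\end{align}
This proves equation \ref{eqn:main0} for $d\ge3$. For Abelian $H$ we use equation \ref{eqn:exch1} and obtain $\kappa_d\delta/2$, which proves equation \ref{eqn:abel}.

\subsection{The gap for degree two}
\label{sec:two}

For $d=2$ the group $H$ is cyclic, generated by $u=W_1^{-1}W_2$. If its order is $q$, then $\delta=\sin^2(\pi/q)$. The group $\G=SU(2)^q$ has one factor for each eigenvalue $z$ of $u$. Indeed the graph is a cycle, labelled as the Cayley graph of a cyclic or dihedral group, so every $q$-th root of unity occurs.

Let $K=U(2)\otimes I_N$ and $K'=\Lambda^{-1}K\Lambda$. In the block $z$ an element of $K'$ has the form $F(z)^{-1}VF(z)$, with $F(z)=\diag(1,z)$. Let $P'=\Lambda^{-1}P\Lambda$, so that $\|P\Lambda x\|=\|P'x\|$. Both $P$ and $P'$ are averages over subgroups of $\G$. It therefore suffices to bound $s=\|(1-P')x\|$ for a unit vector $x=Px$ in one nontrivial irreducible representation of $\G$. In that representation some factor, say the one at $z_0$, has no fixed vector.

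We reach this factor with a short word, using the factorization known from quantum signal processing \cite{Haah,MW}. The polynomial $f_2(z)=q^{-1}\sum_{r=0}^{q-1}(z/z_0)^r$ has modulus at most 1 on the unit circle. It equals 1 at $z_0$ and vanishes at the other $q$-th roots of unity. By the Fej\'er--Riesz theorem there is a polynomial $f_1$ of degree below $q$ such that $f=(f_1,f_2)^T$ is a unit vector on the circle.

If a polynomial vector of degree at most $n\ge1$ has unit norm on the circle, its coefficients of orders 0 and $n$ are orthogonal. Choose a unitary $V$ such that $V^{-1}$ sends them to the first and second axis. Then $F(z)^{-1}V^{-1}$ turns the vector into a polynomial of degree at most $n-1$. By induction, with $\ell=\lfloor q/2\rfloor$, the vector $f$ is the first column of a product
\begin{align}
g(z)=V_{2\ell}F(z)V_{2\ell-1}\cdots F(z)V_0 .
\end{align}
We have $F(z)=zXF(z)^{-1}X$, where $X$ is the Pauli matrix. Using this on every other factor $F$ shows that $g$ is $z^\ell$ times a word with $\ell$ letters from $K'$ and the rest from $K$.

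The matrix $g(z)$ is antidiagonal at $z_0$ and diagonal at the other roots. For $T=\diag(e^{i\phi},e^{-i\phi})$, the commutator $TgT^{-1}g^{-1}$ is thus $T^2$ at $z_0$ and the identity elsewhere. The powers of $z$ cancel in it. After conjugation by coins, every element $U$ of the factor at $z_0$ is a word with at most $q$ letters from $K'$.

Each such letter moves $x$ by at most $2s$, and coins fix $x$. So $\|Ux-x\|\le2qs$. The Haar average of $\|Ux-x\|^2$ over the factor is 2. We conclude that
\begin{align}
\gamma_k\ge\frac1{2q^2}\ge\frac{\delta}{2\pi^2}, \label{eqn:cycle}
\end{align}
which completes the proof of equation \ref{eqn:main0}.

\section{Graphs that are not Cayley graphs}
\label{sec:general}

We prove equation \ref{eqn:main2} in two steps, each of which costs one logarithm. The case $d=2$ is covered by equation \ref{eqn:main1}, so we take $3\le d<N$.

\subsection{The first moment controls the fourth}

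We show that $\gamma_4\ge c\gamma_1/\log N$. As in Ref.~\cite{HLT}, we compare projectors with a quadratic Casimir operator. In the representation $R_4$ define
\begin{align}
J_{ij}(h)&=\dot R(\ket{i}\bra{j}\otimes h),\nonumber\\
\Omega(g)&=\sum_{i<j}J_{ij}(g_ig_j^{-1})^\dagger J_{ij}(g_ig_j^{-1}),
\end{align}
so that $\Omega(g)=g\,\Omega(1)g^{-1}$. The sum of $J_{ij}(1)^\dagger J_{ij}(1)$ over all $i,j$ has one term of norm at most $d$ for each ordered pair of the 8 tensor factors. Hence $\|\Omega(1)\|\le64d$.

The operator $J_{ij}(h)$ is the raising operator of $S_{ij}(h)$. On a zero weight vector of spin $s$ we have $J^\dagger J=s(s+1)$. So $J_{ij}(h)^\dagger J_{ij}(h)\ge2Q_{ij}(h)$ on $\mathcal H_0$. By equation \ref{eqn:Delta}, for uniform $g\in H^d$,
\begin{align}
\E\,\Omega(g)\ge\tfrac23(d-2)\ge\tfrac29d\quad\text{on }\mathcal H_0 . \label{eqn:Om1}
\end{align}

Choose a unit vector with $Px=x$, $\Pi x=0$ and $\|P\Lambda x\|=\lambda_4$. Now let $g\in H^d$ be a product of $2\ell$ independent operators $\Lambda_\sigma$. The operator $B$ is Hermitian and $\|Bx\|\ge\lambda_4$. Equation \ref{eqn:diff} with $A=B^2$ gives $\E\|gx-x\|^2\le2\ell\gamma_4$. Since $\Omega(1)x=0$,
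\begin{align}
\E\langle x,\Omega(g)x\rangle\le128\,d\,\ell\gamma_4 . \label{eqn:Om2}
\end{align}

Each term on the left depends on the law of $h=g_ig_j^{-1}$ only through the mean of $\rho(h)=h\otimes\bar h$. Let $\Pi_H$ be the uniform average of $\rho$ over $H$. It commutes with every $\rho(W_a)$. One more factor $\Lambda_\sigma$ sends $h$ to $W_ahW_b^{-1}$, with $a\ne b$ uniform. Therefore
\begin{align}
\E\rho(h)-\Pi_H&=\Psi^{2\ell}(1-\Pi_H),\nonumber\\
\Psi(Z)&=\E_{a\ne b}\,\rho(W_a)Z\rho(W_b)^{-1}.
\end{align}
We regard $\Phi$ as the matrix $\E_a\rho(W_a)$. If $\Pi_HZ=0$, then $\Pi_H\Psi(Z)=0$ and $\|\Phi Z\|_2\le\lambda_1\|Z\|_2$. Averaging over $a$ first gives
\begin{align}
\|\Psi(Z)\|_2^2&\le\E_b\frac{\|(d\Phi-\rho(W_b))Z\|_2^2}{(d-1)^2}\nonumber\\
&=\frac{d(d-2)\|\Phi Z\|_2^2+\|Z\|_2^2}{(d-1)^2}\nonumber\\
&\le(1-\tfrac34\gamma_1)\|Z\|_2^2 .
\end{align}
Hence $\|\E\rho(h)-\Pi_H\|_2\le Ne^{-3\ell\gamma_1/4}$.

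In $\|J_{ij}(h)x\|^2$ each of the $N^4$ entries of $\rho(h)$ has a coefficient of modulus at most 64. So the left side of equation \ref{eqn:Om2} differs from its value for uniform $g$ by at most $32d^2N^3e^{-3\ell\gamma_1/4}$. This is below $d/9$ for $\ell=\lceil C\log N/\gamma_1\rceil$. Equations \ref{eqn:Om1} and \ref{eqn:Om2} then give
\begin{align}
\gamma_4\ge\frac1{1152\,\ell}\ge\frac{c\gamma_1}{\log N}. \label{eqn:g4}
\end{align}

\subsection{The fourth moment controls all moments}

We show that $\gamma_k\ge c\gamma_4/\log N$. As in section \ref{sec:two}, let $P'=\Lambda^{-1}P\Lambda$ and restrict $R$ to one nontrivial irreducible representation of $\G$. Take a unit vector $x=Px$ in it and put $s=\|(1-P')x\|$.

Let $U\in\G$ be a product of $2\ell+1$ independent factors that alternate between Haar-random coins and their conjugates $\Lambda^{-1}(V\otimes I_N)\Lambda$, with a coin at each end. Its mean is $(PP'P)^\ell$. Thus $\E\|Ux-x\|^2\le2\ell s^2$, and its moments of order at most 4 are within $\lambda_4^{2\ell}$ of those of the Haar measure on $\G$.

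Let $X_0$ be a Hermitian coin operator with $\lfloor d/2\rfloor$ coin eigenvalues $1$, as many $-1$, and a zero if $d$ is odd. Put $Y=\dot R(UX_0U^{-1})$. Then $YUx=0$, so $\langle x,Y^2x\rangle=\langle x-Ux,Y^2x\rangle$. The Cauchy--Schwarz inequality gives
\begin{align}
\big(\E\langle x,Y^2x\rangle\big)^2\le2\ell s^2\,\E\langle x,Y^4x\rangle . \label{eqn:PZ}
\end{align}

We first evaluate the two means with $U$ Haar-random in $\G$. By Schur's lemma $\E Y^j$ is then the scalar $\tau(\dot R(X_0)^j)$, where $\tau$ is the normalized trace. Put $D_\alpha=dn_\alpha$ and $p_\alpha=\lfloor d/2\rfloor n_\alpha\ge D_\alpha/3$. Let $\{T_a\}$ be an orthonormal basis of the traceless Hermitian $D_\alpha\times D_\alpha$ matrices, and let $\omega_\alpha=\sum_a\dot R(T_a)^2$ be the Casimir scalar of this block. The blocks of $UX_0U^{-1}$ are independent, isotropic and of mean zero, so
\begin{align}
\nu^2\equiv\E Y^2=\sum_\alpha\frac{2p_\alpha\omega_\alpha}{D_\alpha^2-1}\ge\frac29\sum_\alpha\frac{\omega_\alpha}{p_\alpha}>0 . \label{eqn:nu}
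\end{align}

For the fourth power we compare with Gaussian matrices. Let $Z_\alpha$ be independent $p_\alpha\times p_\alpha$ matrices of independent standard complex Gaussians. By unitary invariance $\E(Z_\alpha^\dagger Z_\alpha)^{1/2}=b_\alpha I$. The singular values have mean square $p_\alpha$ and mean fourth power $2p_\alpha^2$, so H\"older's inequality gives $b_\alpha^2\ge p_\alpha/2$. Define
\begin{align}
\Xi=\bigoplus_\alpha\frac1{b_\alpha}\begin{pmatrix}0&Z_\alpha\\Z_\alpha^\dagger&0\end{pmatrix},
\end{align}
padding each block with zeros. By polar decomposition, $\Xi$ is conjugate under $\G$ to the same matrix with $(Z_\alpha^\dagger Z_\alpha)^{1/2}$ in place of $Z_\alpha$. The mean of that matrix is conjugate to $X_0$. The function $X\mapsto\tau(\dot R(X)^4)$ on Hermitian $X$ is convex and invariant under conjugation, so by Jensen's inequality its value at $X_0$ is at most its mean at $\Xi$.

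We can write $\dot R(\Xi)=\sum_a\zeta_aA_a$ with independent real standard Gaussians $\zeta_a$. Here $A_a=\dot R(T_a)/b_\alpha$, with $T_a$ running over part of an orthonormal basis of each block. By equation \ref{eqn:nu}, $\sum_aA_a^2\le\sum_\alpha2\omega_\alpha/p_\alpha\le9\nu^2$. Wick's formula and $\tau(A_aA_bA_aA_b)\le\tau(A_a^2A_b^2)$ now give
\begin{align}
\E Y^4\le3\,\tau\Big[\Big(\sum_aA_a^2\Big)^2\Big]\le243\,\nu^4 .
\end{align}

We return to the finite product $U$ and put $D=dN$. Expand $UX_0U^{-1}=\sum_ax_aT_a$ over all blocks. There are at most $D^2$ terms, and $\|\dot R(T_a)\|\le\sqrt{\omega_\alpha}\le D\nu$. Each $x_a$ is the inner product of $UX_0U^{-1}$ with a matrix of unit Frobenius norm, and $\|X_0\|_2\le\sqrt D$. For $j\le4$, the mean of a product of $j$ coefficients is therefore within $D^{j/2}\lambda_4^{2\ell}$ of its Haar value. So $\E Y^j$ is within $D^{14}\lambda_4^{2\ell}\nu^j$ of its Haar value in operator norm.

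For $\ell=\lceil C\log N/\gamma_4\rceil$ this error is at most $\nu^j/2$. Equation \ref{eqn:PZ} becomes $1/4\le488\,\ell s^2$, so $\gamma_k\ge c\gamma_4/\log N$. Together with equation \ref{eqn:g4} this proves equation \ref{eqn:main2}.

\section{Examples of relaxation rates}

\subsection{Example 1: the cycle graph}

Here $\G=SU(2)^q$, with $q=N$ for odd $N$ and $q=N/2$ for even $N$. For odd $N$ this is the group found in Ref.~\cite{DAlessandro}. Equations \ref{eqn:cl} and \ref{eqn:cycle} give, for all $k$,
\begin{align}
\frac1{2q^2}\le\gamma_k\le\sin^2\frac\pi q .
\end{align}

Some constant is needed in equation \ref{eqn:main1}. For $N=4$ we have $\lambda_1=0$. However, $R_2$ contains the product of the adjoint representations of the two factors of $\G$. There the vectors fixed by $K$ and by $K'$ have overlap $1/3$ in modulus, so $\lambda_2\ge1/3$.

\subsection{Example 2: the hypercube graph}

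Here $\lambda_{\rm cl}=1-2/d$ and $\G=SU(d)^{2^{d-1}}$. For $d\ge5$ equation \ref{eqn:abel} gives
\begin{align}
\frac{d-2}{d+1}\cdot\frac{2(d-1)}{d^2}\le\gamma_k\le\frac{4(d-1)}{d^2}.
\end{align}
By equation \ref{eqn:design}, an even number $O(kd^2)$ of steps with a single shared coin reproduces, to fixed accuracy, the $k$-th moment of $2^{d-1}$ independent Haar-random matrices.

\subsection{Example 3: expander graphs}

On a Ramanujan Cayley graph $\lambda_{\rm cl}\le2\sqrt{d-1}/d$, so $\gamma_k\ge(1-2/d)^2/3600$. For $d\ge3$ a $k$-design on $\G$ forms in $O(k\log N)$ steps.

For $d\ge3$ the proof of equation \ref{eqn:main0} also allows loops and repeated edges. Kassabov found generating sets of bounded size that make the Cayley graphs of the alternating groups a family of expanders \cite{Kassabov}. Take the $W_j$ to be these generators, their inverses and the identity, acting on $N$ points. Then $d$ is bounded, $\delta\ge c$, and
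\begin{align}
\G=SU(d)\times SU(d(N-1)).
\end{align}
Noise on a coin of bounded dimension randomizes both blocks, with a gap independent of $N$ and $k$. In this case the two fixed points exhibited in Ref.~\cite{Quillen} span all the fixed points of the averaged channel.

\section{Variances of vertex position measurements}

Consider a Cayley graph and start the walker at the identity, with a pure coin state $\ket{\varphi}$. At even times it occupies the subgroup $H$, whose order $M$ is $N$ or $N/2$. Let $p_v$ be the probability of finding it at $v\in H$, given the coins. Since $p_v^k$ is a matrix element of $R_k(U_t)$, equation \ref{eqn:rate} shows that $\E p_v^k$ is within $d^{k/2}\lambda_k^{t-1}$ of its value for Haar-random $U\in\G$. We now compute in this limit.

By Fourier inversion on $H$,
\begin{align}
Mp_v=\Big\|\sum_\alpha\sqrt{w_\alpha}\,\xi_\alpha\Big\|^2,\qquad w_\alpha=\frac{n_\alpha^2}{M}, \label{eqn:sum}
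\end{align}
where $\sum_\alpha w_\alpha=1$ and
\begin{align}
\xi_\alpha=\tr_{\C^{n_\alpha}}\!\big[U_\alpha(I_d\otimes\pi_\alpha(v)^{-1})\big]\ket{\varphi}\in\C^d .
\end{align}
The $\xi_\alpha$ are independent. Each involves only $n_\alpha<dn_\alpha$ columns of $U_\alpha$, so its law is unchanged if $U_\alpha$ is drawn from $U(dn_\alpha)$. This law is invariant under $U(d)$. Its first component is distributed as a sum of $n=n_\alpha$ diagonal entries of a Haar-random unitary of size $dn$.

The first two moments of the Haar measure \cite{Mele} give $\E\|\xi_\alpha\|^2=1$ and
\begin{align}
\E|\xi_{\alpha,1}|^4=\frac{2n}{dn(dn+1)}+\frac{2n(n-1)}{d^2n^2-1}.
\end{align}
By invariance, multiplication by $d(d+1)/2$ yields
\begin{align}
\E\|\xi_\alpha\|^4=1+\frac1d-\frac{d^2-1}{d(d^2n^2-1)}.
\end{align}
In the mean square of equation \ref{eqn:sum}, each ordered pair $\alpha\ne\beta$ contributes $(1+1/d)w_\alpha w_\beta$. Hence $\E[Mp_v]=1$ and
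\begin{align}
\operatorname{Var}(Mp_v)=\frac1d\Big(1-\sum_\alpha w_\alpha^2\,\frac{d^2-1}{d^2n_\alpha^2-1}\Big). \label{eqn:var}
\end{align}
The sum is at most $\sum_\alpha w_\alpha^2/n_\alpha^2=1/M$, with equality for Abelian $H$. So the variance lies between $(1-1/M)/d$ and $1/d$ for every group.

We next fix $d$ and let $N\to\infty$ along any sequence of Cayley graphs. Let $\phi_\alpha$ be the characteristic function of $\operatorname{Re}\xi_{\alpha,1}$. This variable is symmetric, with variance $1/(2d)$ and bounded fourth moment. For fixed $\theta$,
\begin{align}
\phi_\alpha(\sqrt{w_\alpha}\,\theta)=e^{-w_\alpha\theta^2/(4d)}+O(w_\alpha^2).
\end{align}
The errors from blocks with $w_\alpha\le\epsilon$ sum to $O(\epsilon)$. There are fewer than $1/\epsilon$ other blocks, and their dimensions exceed $\sqrt{\epsilon M}$. Their errors tend to zero by a theorem of Meckes \cite{Meckes}: if $U$ is Haar-random in $U(D)$ and $\tr AA^\dagger=D$, then $\operatorname{Re}\tr(AU)$ is within $C/D$ in total variation of a centered normal variable with variance $1/2$.

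We multiply the characteristic functions, let $\epsilon\to0$ and use invariance under $U(d)$. The vector in equation \ref{eqn:sum} then tends to a complex Gaussian with covariance $I_d/d$. Thus $Mp_v$ tends in law to the Gamma density
\begin{align}
\frac{d^d}{(d-1)!}\,y^{d-1}e^{-dy},\qquad y>0 .
\end{align}
The variances are bounded, so mean absolute deviations converge too. The mean total variation distance from the uniform distribution on $H$ satisfies
\begin{align}
\lim_{N\to\infty}\ \lim_{\substack{t\to\infty\\ t\ \rm even}}\E\,\frac12\sum_{v\in H}\Big|p_v-\frac1M\Big|=\frac{d^de^{-d}}{d!}.
\end{align}
For long cycles this is $2e^{-2}\approx0.27$.

\section{Summary and Conclusion}

The non-ergodicity of the averaged channel is the one-copy consequence of the confinement of the walk to the cosets $\Lambda^t\G$, with $\G$ given by equation \ref{eqn:G}. Within these cosets the walk becomes Haar-random, which fixes what any number of copies can retain. On every Cayley graph all moments relax at the classical rate, up to a universal constant. On the other graphs considered here they relax at the rate of the averaged channel, up to two logarithms. The uniform vertex distribution is reached only on average, since the vertex probabilities of one realization on a Cayley graph keep relative fluctuations of order $d^{-1/2}$.

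We have not optimized the constant in equation \ref{eqn:main1}, and we do not know whether the logarithms in equation \ref{eqn:main2} are needed. Edge labellings that are not closed under inversion, and coins drawn from other distributions, remain to be treated.

\begin{thebibliography}{99}
\bibitem{Aharonov} D. Aharonov, A. Ambainis, J. Kempe and U. Vazirani, Quantum walks on graphs, Proc. 33rd ACM STOC, 50 (2001).
\bibitem{Ahlbrecht} A. Ahlbrecht, H. Vogts, A. H. Werner and R. F. Werner, Asymptotic evolution of quantum walks with random coin, arXiv:1009.2019.
\bibitem{Joye} A. Joye, Random time-dependent quantum walks, arXiv:1010.4006.
\bibitem{Quillen} A. C. Quillen, Quantum random walks on d-regular graphs with Haar-random coin operators, arXiv:2607.04584.
\bibitem{Novotny} J. Novotn\'y, G. Alber and I. Jex, Asymptotic evolution of random unitary operations, Cent. Eur. J. Phys. {\bf 8}, 1001 (2010).
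\bibitem{BaerHaah} T. Baer and J. Haah, Random unitary circuits with constant spectral gap, arXiv:2607.20919.
\bibitem{DongFan} Z. Dong and X. Fan, Spectral gaps and slow modes of Pauli rotations and random quantum circuits, arXiv:2609.40164.
\bibitem{Anshu} A. Anshu, S. Balasubramanian, J. Haferkamp, A. W. Harrow and X. Tan, Depth-1 expanders on the unitary group and applications, arXiv:2609.01605.
\bibitem{Sepehri} A. Sepehri, From Ehrenfest to Heisenberg scales: a hierarchy of mixing times for a phase-randomized quantum baker walk, arXiv:2609.32067.
\bibitem{DAlessandro} D. D'Alessandro, G. Parlangeli and F. Albertini, Non-stationary quantum walks on the cycle, arXiv:0708.0184.
\bibitem{Koutahi} A. Koutahi, P. Kananian and H.-A. Jacobsen, Barren plateaus in quantum linear combinations: interference and Lie-algebraic control, arXiv:2610.38193.
\bibitem{Harrow} A. W. Harrow, Quantum expanders from any classical Cayley graph expander, arXiv:0709.1142.
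\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer, Proof of Aldous' spectral gap conjecture, J. Amer. Math. Soc. {\bf 23}, 831 (2010).
\bibitem{AlonPuder} G. Alon and D. Puder, Aldous-type spectral gaps in unitary groups, arXiv:2603.00353.
\bibitem{Knabe} S. Knabe, Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets, J. Stat. Phys. {\bf 52}, 627 (1988).
\bibitem{Zuk} A. \.Zuk, Property (T) and Kazhdan constants for discrete groups, Geom. Funct. Anal. {\bf 13}, 643 (2003).
\bibitem{Caputo} P. Caputo, On the spectral gap of the Kac walk and other binary collision processes, ALEA {\bf 4}, 205 (2008).
\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, Property (T) for noncommutative universal lattices, Invent. Math. {\bf 179}, 303 (2010).
\bibitem{Helgason} S. Helgason, {\it Groups and Geometric Analysis} (Academic Press, 1984), Chap. V.
\bibitem{AY} H. Araki and S. Yamagami, An inequality for Hilbert-Schmidt norm, Commun. Math. Phys. {\bf 81}, 89 (1981).
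\bibitem{Haah} J. Haah, Product decomposition of periodic functions in quantum signal processing, Quantum {\bf 3}, 190 (2019).
\bibitem{MW} D. Motlagh and N. Wiebe, Generalized quantum signal processing, PRX Quantum {\bf 5}, 020368 (2024).
\bibitem{HLT} J. Haah, Y. Liu and X. Tan, Efficient approximate unitary designs from random Pauli rotations, arXiv:2402.05239.
\bibitem{Kassabov} M. Kassabov, Symmetric groups and expander graphs, Invent. Math. {\bf 170}, 327 (2007).
\bibitem{Mele} A. A. Mele, Introduction to Haar measure tools in quantum information: a beginner's tutorial, Quantum {\bf 8}, 1340 (2024).
\bibitem{Meckes} E. Meckes, Linear functions on the classical matrix groups, Trans. Amer. Math. Soc. {\bf 360}, 5355 (2008).
\end{thebibliography}

\end{document}
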